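\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4-2}
\newcommand{\av}{\operatorname{av}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\begin{document}

\title{Deriving the transition from bounded to unbounded energy in a time-dependent billiard from its deterministic dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Inelastic collisions suppress the growth of energy in the time-dependent oval billiard. Existing derivations of the critical exponents of this transition make two assumptions: the phase of the wall is random, and the particles are spread uniformly over a phase space that is in fact mixed. We remove both. For the deterministic billiard, in the limit of small vibration followed by weak dissipation, we prove that every limiting density solves a diffusion equation on the first integrals of the static billiard. For ergodic tables we solve this equation in closed form, and the saturation energy is three times that given by the usual recurrence. For the ovals, convex or not, and for all but finitely many values of the deformation, we prove matching upper and lower bounds that give the five critical exponents. For convex ovals we also show that no diffusion equation in the speed alone can be exact.
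\end{abstract}

\maketitle

\section{Introduction}

A magnet near its Curie point and a fluid near its critical point are described by the same few concepts. An order parameter vanishes, its response diverges, and curves measured at different parameters collapse after a rescaling fixed by critical exponents \cite{sethna}. These concepts have also been used in nonlinear dynamics, for instance to describe the onset of chaotic diffusion when integrability is broken \cite{leonel2020}.

Billiards are a natural setting for such questions. A particle moves freely inside a table and is reflected at its wall, whose shape decides whether the motion is integrable, ergodic or mixed \cite{cm}. When the wall moves, chaos in the static table is conjectured to produce unlimited growth of energy, or Fermi acceleration \cite{lra}. Simulations show that inelastic collisions replace this growth by a plateau \cite{ol2010}.

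Da Fonseca, Silveira, Kuwana, Oliveira and Leonel \cite{source} described this change as a continuous phase transition in the oval billiard and computed its critical exponents. Their calculation, like that of Ref.~\cite{thermo}, adds a random number to the phase of the wall and averages uniformly over the position and angle of the collision. It also postulates a diffusion equation for the speed. Later work \cite{later}, including a recent review \cite{review}, rests on the same decorrelation assumption. The oval, however, has islands and whispering gallery orbits. The latter are a serious obstacle, because only the normal velocity is dissipated and a fast grazing particle loses almost no energy.

In this paper we start from the deterministic billiard and let first the amplitude of the vibration and then the dissipation tend to zero. We prove that (i) the phases of the wall become random by themselves; (ii) the density obeys a diffusion equation on the first integrals of the static billiard, which can be solved explicitly if the table is ergodic; and (iii) in the oval, the energy grows without bound for elastic collisions and saturates for inelastic ones, with the exponents of Ref.~\cite{source}. Statement (iii) is the main result. It uses no hypothesis about the chaotic sea or the islands.

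Statement (i) was proposed for elastic walls by Demers and Jarzynski \cite{dj}, who call this the quivering limit and leave its proof open. Our argument for it follows expanding curves, as in the method of standard pairs \cite{cd}. The reduction to first integrals in (ii) is known for diffusion in a fast incompressible flow \cite{fast}. For (iii) we combine the use of entropy production to control gradients, familiar from hydrodynamic limits \cite{gpv}, with the theory of caustics \cite{laz,kp}.

Section~\ref{s2} introduces the model and derives the random mapping. Section~\ref{s3} obtains the diffusion equation and its solution. Section~\ref{s4} proves the transition in the oval, and Sec.~\ref{s5} summarizes the results and their limits.

\section{The model and the mapping}
\label{s2}

The boundary of the oval is $1+\epsilon[1+\eta\cos t]\cos p\theta$ in polar coordinates, with integer $p\ge2$ and $0<\epsilon<1$. The static table $R=1+\epsilon\cos p\theta$ has positive curvature for $\epsilon<\epsilon_c=1/(1+p^2)$. This wall has the form $\vec Q(s)+\lambda\vec A(s)\cos t$, where $s$ is arclength on the static boundary, $\lambda=\eta\epsilon$ and $|\vec A|\le1$. We write $a(s)$ for the inward normal component of $\vec A$ and call its zeros nodes. For the oval,
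\begin{equation}
a^2=\cos^2(p\theta)\cos^2\psi,\qquad \psi=\arctan(R'/R).
\end{equation}
Sections~\ref{s2} and \ref{s3} apply to any bounded table made of finitely many analytic arcs, no two of which are perpendicular straight segments. On each arc we assume that $\vec A$ is analytic and $a\not\equiv0$.

At an impact the tangential velocity is unchanged and
\begin{equation}
\vec V'\cdot\vec N=-\gamma\,\vec V\cdot\vec N+(1+\gamma)\,\vec V_b\cdot\vec N ,
\end{equation}
where $\vec V_b$ is the actual velocity of the wall. No random number is introduced. We put $\gamma=1-\mu\delta$, with $\mu=1$ in the dissipative case and $\mu=0$ in the conservative case. We take $\delta\le1/4$, set $h=\sqrt\delta$ and measure velocities in units of $\lambda/h$.

An \emph{encounter} is a passage through the layer of points within distance $2\lambda$ of the static boundary, and $n$ counts encounters. In the limit considered, an encounter is a single impact unless the normal speed is comparable to that of the wall. The state on entering the layer is $(x,t)$, with $x=(s,u,y)$. Here $u=V\cos\alpha$ is the tangential velocity and $y=V\sin\alpha>0$ is the normal speed. The static billiard map $B$ preserves $V$ and the measure
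\begin{equation}
dm=y\,ds\,du\,dy=V^2\sin\alpha\,ds\,d\alpha\,dV .
\end{equation}
A function $g$ is \emph{invariant}, or a first integral, if $g\circ B=g$. Initially the phase $t$ is uniform and independent of $x$, and $x$ has a bounded probability density $\rho_0$ with respect to $m$ that vanishes for large $V$. The letters $c,C$ denote positive constants whose values may change.

In the original units, the scaling hypotheses of Ref.~\cite{source} for the growth, the plateau and the crossover are
\begin{equation}
V_{rms}\propto(\lambda^2n)^{\beta},\qquad V_{sat}\propto(1-\gamma)^{\alpha_1}\lambda^{\alpha_2},\qquad n_x\propto(1-\gamma)^{z_1}\lambda^{z_2}.
\label{hyp}
\end{equation}

\emph{One encounter.} Magnify lengths by $1/\lambda$ about the point of entry. The wall then depends smoothly on $\lambda$, and at $\lambda=0$ it is flat, with height $a\cos t$. Its velocity in our units is $w=-ha\sin t$. An encounter with this flat wall sends $x^-=(s,u,y)$ to $x^+=(s,u,y^+)$. We call it \emph{regular} if the particle leaves after finitely many contacts, all transversal, and $\partial y^+/\partial t\ne0$. We need four properties.

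(a) We have $y^+\le y+2h|a|$. Indeed, each impact increases the inward velocity, which is therefore at least $-y$ before the last impact.

(b) If $y>4h|a|$ there is exactly one impact, since the particle leaves faster than the wall can move. The entry time $t_0$ and the impact time $t$ satisfy $t_0=t-h(2-a\cos t)/y$. With the relative speed $r=y+w$, this gives
\begin{equation}
y=r-w,\qquad y^+=\gamma r+w,\qquad y\,dy\,dt_0=r\,dr\,dt .
\label{single}
\end{equation}

(c) Free motion preserves the flux measure $r\,dr\,dt$, and an impact multiplies it by $\gamma^2$. The map from entry to exit is thus injective and multiplies $y\,dy\,dt$ by $\gamma^{2k}$, where $k$ is the number of impacts.

(d) For $\gamma=1$ almost every encounter is regular.

To prove (d), note that tangential contacts occur only on countably many curves of initial data. For the entries with infinitely many impacts, the sets of first, second, \dots\ impacts are disjoint and have equal measure. They lie in a region of bounded $r$, so this measure is zero. It remains to check the condition $\partial y^+/\partial t\neq0$, which holds almost everywhere for $k=1$ by the reflection law.

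For $k\ge2$, rescale the wall to $\cos t$, so that $w=-\sin t$. All impacts occur between two successive crests, at times $0<t_1<\dots<t_k<2\pi$. The successive velocities $v_0,\dots,v_k$ satisfy
\[
r_j:=v_j-w(t_j)=w(t_j)-v_{j-1}>0,
\]
and $v_1,\dots,v_{k-1}$ are slopes of chords of the graph of $\cos t$. These conditions define a bounded analytic surface on which each pair $(t_j,r_j)$ is a system of local coordinates. By analyticity, it suffices to exclude that $dv_0\wedge dv_k$ vanishes on a whole component.

Suppose that it does, and maximize $r_k$ over the closure of the component. The maximum lies off the surface. Some $r_j$ vanishes there, since this is forced if two times merge or a time reaches a crest. Let $j<k$ be the last such index. Then $t_j<t_{j+1}$, and the difference $D$ between chord and wall satisfies
\[
D(t_j)=D'(t_j)=D(t_{j+1})=0,\qquad D'(t_{j+1})<0,\qquad D''=\cos t .
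\]
By Rolle's theorem, $\cos t$ changes sign after $t_j$ and is negative somewhere later, so $t_j<\pi/2$. Since $w$ must increase from one impact to the next but decreases on $(0,\pi/2)$, we have $j=1$. Also $t_1>0$, for otherwise the chord is horizontal and $r_2=0$.

Near this point all variables are analytic in $(t_1,r_1)$ on a disc whose half $r_1>0$ lies in the component. On that disc $v_k$ is a function of $v_0$. It is also a function of the slope $v_1$ and the intercept $\cos t_1-v_1t_1$ of the first chord, and the intercept has differential $-r_1dt_1-t_1dv_1$. On $r_1=0$, therefore, $dv_k$ is a multiple of both $dv_0$ and $dv_1$. Since $dv_0\wedge dv_1=2w'dt_1\wedge dr_1\neq0$, we get $dv_k=0$ there. But $v_0=w(t_1)$ varies along $r_1=0$, so $v_k$ is locally constant. This contradicts $v_k=w(t_k)+r_k$ and proves (d).

\emph{The random mapping.} Give a regular encounter the weight $\gamma^{2(k-1)}$ and every other encounter the weight zero. Let $\nu$ be the measure $dm\,dt_0/2\pi$ multiplied by this weight, and define
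\begin{equation}
\int\rho_n^+g\,dm=\int\rho_n(x^-)\,g(x^+)\,d\nu\quad\text{for all }g,\qquad \rho_{n+1}=\rho_n^+\circ B^{-1}.
\label{map}
\end{equation}
The weights are a device of the proof, and the mass they discard will turn out to vanish in the limit. Under $\nu$ the distribution of $x^-$ is at most $m$, and by (c) that of $x^+$ is at most $\gamma^{-2}m$. Hence
\begin{equation}
\|\rho_n\|_\infty\le\gamma^{-2n}\|\rho_0\|_\infty .
\label{sup}
\end{equation}
Weight is lost only for $y\le4h|a|$. By scaling, the measure lost at given $(s,u)$ is $\delta a^2$ times a number depending only on $\gamma$. Regular encounters persist under small changes of $\gamma$, so (d) shows that this loss is $o(\delta)$.

\emph{Randomization of the phase.} Let $\mathbb E_\lambda$ be the ensemble average in the deterministic billiard. For fixed $\delta$ and $n$, and every bounded continuous $F\ge0$, we claim that
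\begin{equation}
\liminf_{\lambda\to0}\mathbb E_\lambda F(x_n)\ge\int F\rho_n\,dm .
\label{phase}
\end{equation}
Trajectories that are not defined up to encounter $n$ are assigned $F=0$.

We prove a stronger statement by induction on $n$. For almost every $x$, take any curves $t\in[0,2\pi]\mapsto(x_\lambda(t),t)$ with $x_\lambda$ tending to the constant $x$ in $C^1$. Then the lower limit of the average of $F(x_n)$ over these curves is at least its weighted average under (\ref{map}) started at $x$. This is trivial for $n=0$, and it implies (\ref{phase}) by Fatou's lemma.

Let $T=\ell/V$, where $\ell$ is the length of the next static flight. The product $uT$ is the displacement along the initial tangent. Hence, for $u\neq0$, $\partial_yT$ vanishes only if the tangents at the two ends of the flight are perpendicular, which happens on a null set. The distribution of $x^+$ is absolutely continuous. So for almost every regular $(x,t)$, the next flight ends transversally, $\partial_yT(x^+)\ne0$, and $Bx^+$ satisfies the induction hypothesis.

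On a small interval about such a $t$, the implicit function theorem shows that the next state $(x',t')$ along the curve satisfies $x'\to Bx^+$ and $\lambda t'\to hT(x^+)$ in $C^1$. In particular,
\[
\lambda\,\frac{dt'}{dt}\longrightarrow h\,\partial_yT\;\frac{\partial y^+}{\partial t}\neq0
\]
uniformly. Cut the interval at the points where $t'\in2\pi\mathbb Z$. The pieces have length $O(\lambda)$. Except for the two end pieces, each is mapped to a curve over a full period that is $O(\lambda)$-close to a constant in $C^1$. Its normalized length measure is mapped to $1+o(1)$ times the uniform measure. Apply the induction hypothesis to the piece containing a given $t$, and then Fatou's lemma in $t$. Since the weights are at most one, this completes the induction.

\section{Solution of the diffusion equation}
\label{s3}

We now let $\delta\to0$ with $\tau=n\delta$ fixed. A \emph{test function} is a bounded invariant function $g$ that vanishes for large $V$ and has $ag_y$ and $\mu yg_y$ in $L^2(m)$. The subscript denotes the weak derivative at fixed $s$ and $u$.

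\medskip
\noindent\textbf{Result 1.} \emph{Every sequence $\delta\to0$ has a subsequence along which $\rho^\delta(\tau)=\rho_{\lfloor\tau/\delta\rfloor}$ converges, weakly in $(\tau,x)$, to an invariant probability density $\rho$. On finite time intervals $\rho$ is bounded and $a\rho_y\in L^2$. For every test function,}
\begin{equation}
\int\rho(\tau)g\,dm=\int\rho_0\,g\,dm-\int_0^\tau\!\!\int\left(a^2\rho_y+\mu y\rho\right)g_y\,dm\,d\tau' .
\label{weak}
\end{equation}
\emph{If $P(V,\tau)$ is the density of the speed under $\rho(\tau)$, then along this subsequence, for every $\tau$ and bounded continuous $F$,}
\begin{equation}
\lim_{\delta\to0}\ \limsup_{\lambda\to0}\left|\mathbb E_\lambda F(V_{\lfloor\tau/\delta\rfloor})-\int_0^\infty F(V)P(V,\tau)\,dV\right|=0 .
\label{limit}
\end{equation}
\emph{No subsequence is needed if $\mu=0$, if $\inf|a|>0$, or if the table is ergodic.}
\medskip

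\emph{The basic estimate.} Let $\Phi\ge0$ be smooth and convex with $\Phi(0)=0$. Put $z^-=\rho_n(x^-)$ and $z^+=\rho_n^+(x^+)$. We use (\ref{map}) with $g=\Phi'(\rho_n^+)$, the bounds on the two marginals of $\nu$, and $z\Phi'-\Phi\ge0$. This gives
\begin{multline}
\int\left[\Phi(z^-)-\Phi(z^+)-\Phi'(z^+)(z^--z^+)\right]d\nu\\
\le\int\left[\Phi(\rho_n)-\Phi(\rho_{n+1})\right]dm+(\gamma^{-2}-1)\int\left[\rho_{n+1}\Phi'(\rho_{n+1})-\Phi(\rho_{n+1})\right]dm .
\label{convex}
\end{multline}
Fix a finite interval of $\tau$. By (\ref{sup}), $\rho^\delta$ is bounded on it and has a weak limit $\rho$ along a subsequence. A diagonal choice covers all intervals. Taking $\Phi=z^2$ and summing gives $\sum_n\int(z^+-z^-)^2d\nu\le C$.

Write $\tilde\rho(y)=(\rho^\delta)^+(\gamma y)$ and $b=(1+\gamma)ha/\gamma$, so that $|b|\le3h|a|$. By (\ref{single}), the quotient
\begin{equation}
G^\delta=\left[\tilde\rho(y-b\sin t)-\rho^\delta(y)\right]/h
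\end{equation}
is bounded in $L^2(d\tau\,dm\,dt)$ on $y>4h|a|$. The density of $\sin t$ is at least $1/\pi$ on $[-1,1]$. Hence $\tilde\rho(y+\zeta b)-\rho^\delta(y)$ is $O(h)$ in mean square over $\zeta\in[-1,1]$.

For fixed $|\zeta_0|\le1$, compare both $\rho^\delta(y)$ and $\rho^\delta(y+\zeta_0b)$ with $\tilde\rho(y+\zeta b)$, and average over a unit interval of $\zeta$ containing $0$ and $\zeta_0$. Then compare both $\tilde\rho(y)$ and $\rho^\delta(y)$ with $\rho^\delta(y-\zeta b)$. In $L^2(d\tau\,dm)$ on $y>7h|a|$, we obtain
\begin{equation}
\|\rho^\delta(y+\zeta_0b)-\rho^\delta(y)\|+\|\tilde\rho-\rho^\delta\|\le Ch .
\label{shift}
\end{equation}
The first bound gives $a\rho_y\in L^2$. The second shows that $(\rho^\delta)^+$ also converges weakly to $\rho$. Since $\rho_{n+1}\circ B=\rho_n^+$, the limit is invariant.

\emph{The limiting equation.} For a test function, invariance and the estimate of the lost weight give
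\[
\int(\rho_{n+1}-\rho_n)g\,dm=\int\rho_n(x^-)\left[g(x^+)-g(x^-)\right]d\nu+o(\delta).
\]
Consider first all encounters other than single impacts with $r>12h|a|$. By (a), both $x^\pm$ then lie in $\Sigma=\{y\le15h|a|\}$, which has measure $O(h^2)$ for bounded $V$. Since $y\,dy$ is the radial measure of a disc, the Poincar\'e inequality on that disc bounds their contribution by
\[
Ch\int_\Sigma|ag_y|\,dm\le Ch^2\|ag_y\|_{L^2(\Sigma)}=o(\delta).
\]
For $r>12h|a|$ we use the measure $r\,dr\,dt$, which is symmetric under $w\to-w$. The integrand can then be replaced by
\[
\rho_n(r-w)\left[g(\gamma r+w)-g(r+w)\right]-\tfrac12\left[\rho_n(r+w)-\rho_n(r-w)\right]\left[g(r+w)-g(r-w)\right].
\]
Divide the three brackets by $\delta$, $h$ and $h$, respectively. The first and third converge strongly in $L^2$, to $-\mu yg_y$ and $-2a\sin t\,g_y$. The second is bounded in $L^2$ by (\ref{shift}) and converges weakly to $-2a\sin t\,\rho_y$. Averaging over $t$ and summing over $n<\lfloor\tau/\delta\rfloor$ shows that $\int\rho^\delta(\tau)g\,dm$ converges, at every $\tau$, to the right side of (\ref{weak}).

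For smooth functions of $V^2$, an integration by parts turns (\ref{weak}) into
\begin{equation}
\frac{d}{d\tau}\langle g\rangle=\langle Lg\rangle,\qquad L=a^2\left(\partial_y^2+y^{-1}\partial_y\right)-\mu y\,\partial_y,
\end{equation}
where $\langle g\rangle=\int\rho g\,dm$. A decreasing cutoff of $V^2/M$ has $Lg\ge-C/M$. Letting $M\to\infty$ shows that no mass is lost. Applying (\ref{phase}) to $\|F\|_\infty\pm F$ now proves (\ref{limit}).

Fix a smooth concave nondecreasing function $\chi$ with $\chi(z)=z$ for $z\le1$ and $\chi$ constant for $z\ge2$, and put $\chi_M(z)=M\chi(z/M)$. Since $L\chi_M(V^{2j})\le4j^2V^{2j-2}$, all moments of $V$ are bounded on finite time intervals. We may therefore use test functions of polynomial growth, by cutting them off at large $V$. In particular,
\begin{equation}
\frac{d\langle V^2\rangle}{d\tau}=4\langle a^2\rangle-2\mu\langle y^2\rangle,\qquad
\frac{d\langle V^4\rangle}{d\tau}=8\langle a^2V^2\rangle+8\langle a^2y^2\rangle-4\mu\langle V^2y^2\rangle .
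\label{mom}
\end{equation}

For uniqueness, let $f$ be the difference of two solutions, extended by zero to $\tau<0$ and averaged over a short time interval. In each of the three stated cases, $f$ times a cutoff in $V$ is a test function. For ergodic tables this holds because $f$ depends only on $V$. Inserting it in (\ref{weak}) and removing the cutoff gives
\[
\tfrac12\,\frac{d}{d\tau}\|f\|_2^2=-\|af_y\|_2^2+\mu\|f\|_2^2 .
\]
Hence $f=0$, and Result 1 is proved.

\emph{Ergodic tables.} Suppose the table is ergodic, as the stadium is \cite{bun}, and let $A$ be the mean of $a^2$ over arclength. The mean of $\sin^2\alpha$ with weight $\sin\alpha$ is $2/3$, so (\ref{weak}) becomes
\begin{equation}
\frac{\partial\rho}{\partial\tau}=\frac{2}{3V^2}\frac{\partial}{\partial V}\left[V^2\left(A\frac{\partial\rho}{\partial V}+\mu V\rho\right)\right],\qquad P\propto V^2\rho .
\end{equation}
This is the radial equation of a three-dimensional Ornstein--Uhlenbeck process. Its solution is the average, over the initial speed $V_0$, of
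\begin{equation}
P(V,\tau|V_0)=\frac{V}{\hat V\sqrt{2\pi S}}\left[e^{-(V-\hat V)^2/2S}-e^{-(V+\hat V)^2/2S}\right],\qquad \hat V=V_0e^{-2\mu\tau/3}.
\label{exact}
\end{equation}
Here $S=A(1-e^{-4\tau/3})$ for $\mu=1$, and $S=4A\tau/3$ for $\mu=0$.

Equation~(\ref{exact}) differs from the image solution of Ref.~\cite{source} by the factor $V/\hat V$ and by the relaxation of $\hat V$ and $S$. It conserves probability, and for $\mu=1$ it tends to the law $P\propto V^2e^{-V^2/2A}$. In the original units,
\begin{equation}
V_{sat}^2=\frac{3A\lambda^2}{1-\gamma}.
\end{equation}
The uniform averaging of Refs.~\cite{source,thermo,review} gives $A\lambda^2/(1-\gamma)$ as $\gamma\to1$. A factor $3/2$ comes from the weight $\sin\alpha$. A factor $2$ comes from the preference for impacts on an approaching wall in (\ref{single}), which is known in the elastic case \cite{karlis,dj} and is lost when the phase is redrawn uniformly.

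\emph{Entropy production.} For a mixed phase space we need an estimate that remains useful as $\tau\to\infty$. We claim that
\begin{equation}
\int_0^\tau\cF\,d\tau'\le C_0+12\tau,\qquad \cF=\int\frac{a^2\rho_y^2}{\rho}\,dm=4\int a^2\left(\partial_y\sqrt\rho\right)^2dm .
\label{fisher}
\end{equation}
Here and below, $C_0$ denotes constants that may depend on $\rho_0$.

Take $\Phi(z)=(z+\omega)\ln(1+z/\omega)-z$ in (\ref{convex}), with $\omega>0$, and sum over $n$. The integrand on the left is at least $(z^+-z^-)^2/[2(z^++z^-+\omega)]$, which is jointly convex in the difference and the sum. The sum converges weakly to $2\rho$, and the part of $G^\delta$ that is odd in $t$ converges weakly to $-2a\sin t\,\rho_y$. The lower limit of the left side is therefore at least $\iint a^2\rho_y^2/(2\rho+\omega)$.

On the right, $z\Phi'-\Phi\le z$, so the last term contributes at most $2\tau$. At the final time we use
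\[
\Phi(z)\ge z\ln z-(1+\ln\omega)z\ge-V^2z-e^{-V^2}-(1+\ln\omega)z
\]
for $V\le M$, and $\Phi\ge0$ elsewhere. At the initial time, $\int\Phi(\rho_0)\,dm=\int\rho_0\ln\rho_0\,dm-(1+\ln\omega)+o(1)$ as $\omega\to0$. Let $\delta\to0$, $M\to\infty$ and $\omega\to0$, in this order. The terms $1+\ln\omega$ cancel because mass is conserved, and we are left with
\[
\tfrac12\int_0^\tau\cF\,d\tau'\le\int\left(\rho_0\ln\rho_0+e^{-V^2}\right)dm+\langle V^2\rangle_\tau+2\tau .
\]
By (\ref{mom}), $\langle V^2\rangle_\tau\le\langle V^2\rangle_0+4\tau$, and (\ref{fisher}) follows.

\section{The phase transition}
\label{s4}

We return to the oval. As in Ref.~\cite{source}, the observable is averaged over both the ensemble and the collision number. For a limit law given by Result 1 it reads, in the original units,
\begin{equation}
V_{rms}=\frac{\eta\epsilon}{\sqrt\delta}\,\cG(n\delta),\qquad \cG(\tau)^2=\frac1\tau\int_0^\tau\langle V^2\rangle\,d\tau' .
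\label{G}
\end{equation}

\medskip
\noindent\textbf{Result 2.} \emph{Let $p\ge2$. For all but finitely many $\epsilon\in(0,1)$ there are $c,C>0$, depending only on $p$ and $\epsilon$, such that every limit in Result 1 satisfies, for all $\tau>0$,}
\begin{align}
c\tau&\le\cG(\tau)^2-\cG(0)^2\le2\tau &&(\mu=0),\label{el}\\
c\min(\tau,1)&\le\cG(\tau)^2\le\min\left\{\cG(0)^2+2\tau,\ C+C_0/\tau\right\}&&(\mu=1).\label{inel}
\end{align}
\emph{The excluded values are $\epsilon_c$, those with $\arctan(\epsilon p)\in(\pi/4p)\mathbb Z$, and those satisfying (\ref{bitan}) below.}
\medskip

We write $\overline f$ for the Birkhoff average of $f$ along a static orbit. Because $\rho$ is invariant, $\langle f\rangle=\langle\overline f\rangle$. This identity replaces the assumption of a uniform distribution.

\emph{The growth of energy.} We first show that no orbit stays near the nodes:
\begin{equation}
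\overline{a^2}\ge c .
\label{nodes}
\end{equation}
The nodes are the vertices of a regular $2p$-gon on the unit circle. A chord joining two of them meets the circle at a multiple of $\pi/2p$, while the wall at a node is tilted from the circle by $\pm\arctan(\epsilon p)$. Three successive collisions at nodes would thus require $\arctan(\epsilon p)\in(\pi/4p)\mathbb Z$. By compactness, three successive collisions cannot all be close to nodes unless one of their chords is short.

The curvature $\kappa$ is positive near each node. An orbit with a short chord there crosses a fixed arc about the node in steps of comparable length, since $\kappa^{-1/3}\sin\alpha$ is nearly conserved \cite{laz}. In either case a fixed fraction of the collisions occurs away from the nodes, which proves (\ref{nodes}).

Equations~(\ref{mom}) and (\ref{nodes}) give $4c-2\mu\langle V^2\rangle\le d\langle V^2\rangle/d\tau\le4$. This proves all of Result 2 except the bound $C+C_0/\tau$. From now on $\mu=1$. In view of (\ref{fisher}), it suffices to find an invariant $g\ge0$ of polynomial growth such that
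\begin{equation}
\frac{d}{d\tau}\langle g\rangle\le-c\langle V^2\rangle+C(1+\cF).
\label{lyap}
\end{equation}

\emph{Saturation for $\epsilon>\epsilon_c$.} The curvature has the sign of $R^2+2R'^2-RR''$. This is a quadratic polynomial in $\cos p\theta$, positive at $1$ and negative at $-1$. So there is exactly one inflection point $\theta_*\in(0,\pi/p)$, and the others are its images under the symmetries. The tangent has direction $\theta+\pi/2-\psi$. The oriented tangent at the end of one convex arc can therefore coincide with that at the start of another only if
\begin{equation}
\theta_*-\psi(\theta_*)\in(\pi/p)\mathbb Z .
\label{bitan}
\end{equation}
The left side is bounded. Its derivative in $\epsilon$ is $-\partial_\epsilon\psi>0$, because $\theta-\psi$ is stationary at $\theta_*$. Thus (\ref{bitan}) holds for only finitely many $\epsilon$, which we exclude.

We claim that there is $\alpha_0>0$ such that $\sum\sin\alpha\le C$ along every run of static collisions with $\sin\alpha<\alpha_0$. Otherwise there are runs whose angles with the wall tend to zero and whose total turning tends to infinity. The table is strictly star-shaped, so along such runs the angular momentum keeps its sign and stays away from zero. Parametrized by the polar angle, they have a subsequence converging to a locally convex curve in the closed table. This curve turns indefinitely and is straight away from the wall. It has no corners, since the directions before and after each collision approach the tangent.

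Its contacts with open concave arcs are isolated, so it turns only along convex arcs. If it touches an open convex arc it follows the whole arc, since no segment inside the table can end tangentially there. It therefore consists of whole convex arcs joined by straight segments. This implies (\ref{bitan}), and the claim is proved.

Each run ends with a collision having $\sin\alpha\ge\alpha_0$, or never ends. Hence $\overline{\sin\alpha}\le C\,\overline{\sin^2\alpha}$, and so
\begin{equation}
\langle V^3y\rangle\le C\langle V^2y^2\rangle .
\label{run}
\end{equation}
For $f=\sqrt\rho$ at fixed $(s,u)$, the Poincar\'e inequality on a disc of radius $2y_0$ gives
\[
\int_0^{y_0}f^2y\,dy\le Cy_0^2\int_0^{2y_0}f_y^2\,y\,dy+\frac12\int_0^{2y_0}f^2y\,dy .
\]
Take $y_0=M/|u|$, multiply by $a^2u^2$ and integrate over $s$ and $u$. On the remaining region $y>y_0$ we have $u^2\le V^3y/M$. Together with (\ref{run}), this yields
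\[
\langle a^2u^2\rangle\le CM^2\cF+\frac CM\langle V^2y^2\rangle .
\]
We also have $y^2\le M+V^2y^2/M$. For large fixed $M$, the second equation in (\ref{mom}) then gives
\[
\frac{d\langle V^4\rangle}{d\tau}\le-\langle a^2V^2\rangle+C(1+\cF).
\]
By (\ref{nodes}), this is (\ref{lyap}) with $g=V^4$.

\emph{Saturation for $\epsilon<\epsilon_c$.} Orbits can now graze forever, and (\ref{run}) is no longer available. Put $q=\kappa^{2/3}$ and $[f]=\oint fq\,ds/\oint q\,ds$. We will see that grazing particles lose energy on average because
\begin{equation}
[a^2]<[q]\,[a^2/q] .
\label{crit}
\end{equation}
We first derive (\ref{lyap}) from this inequality and then verify it for the oval.

We use Lazutkin's theorem on caustics in its smooth form \cite{laz,kp}. For a smooth table of positive curvature there are smooth coordinates near $\alpha=0$,
\[
\xi=\int^sq\,ds+O(\alpha),\qquad I=2q^{-1/2}\alpha+O(\alpha^2),
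\]
and a closed set $\cC$ of values of $I$, such that
\begin{equation}
B(\xi,I)=(\xi+I,I)\ \text{ for }I\in\cC,\qquad \operatorname{meas}\big((0,r)\setminus\cC\big)=O(r^N)\ \text{ for every }N .
\label{kam}
\end{equation}
The same holds near $\alpha=\pi$, and we treat the two collars alike. By smoothness, $B$ differs from this rotation by $O(I^N)$ for all $I$. Each gap of $\cC$ is an invariant annulus. Hence $J=\operatorname{meas}(\cC\cap(0,I))$ is an exact Lipschitz first integral, with $J=I+O(I^N)$, and $dJ/dI$ is the indicator function of $\cC$.

By (\ref{crit}) we can choose $\Lambda$ with $[a^2]/[a^2/q]<\Lambda<[q]$. Put $Y=VI/2$, $Y_*=VJ/2$ and
\[
W_0=V^2-\Lambda\chi_M(Y^2),\qquad W=V^2-\Lambda\chi_M(Y_*^2),
\]
where $\chi_M$ is given its final constant value outside the collars. Let $g_0$ and $g$ be $W_0^2$ and $W^2$ multiplied by a smooth cutoff that is $0$ for $V\le V_1$ and $1$ for $V\ge V_1+1$. We choose first $M$ and then $V_1$ large. The function $g$ is invariant and $g_0$ is smooth, so (\ref{weak}) gives
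\begin{equation}
\frac{d}{d\tau}\langle g\rangle=\langle\overline{Lg_0}\rangle-\int(a^2\rho_y+y\rho)\,(g-g_0)_y\,dm .
\label{split}
\end{equation}

Consider the first term. We have $Y=yq^{-1/2}(1+O(\alpha))$, where the last factor is smooth in $(s,\alpha)$. On such factors $y\partial_y$ acts as $\sin\alpha\cos\alpha\,\partial_\alpha$. For $Y^2\le4M$ it follows that $Lg_0=2V^2LW_0+O(1)$ at large $V$, with
\[
LW_0=4a^2-4\Lambda\frac{a^2}{q}\left(\chi_M'+Y^2\chi_M''\right)-2Y^2\left(q-\Lambda\chi_M'\right)+O(1/V).
\]
Divide a static orbit into consecutive blocks. A block that starts with $Y^2\le3M$ lasts one revolution around the table, and any other block is a single collision.

During a revolution $Y$ is constant up to $O(1/V)$, and $\xi$ advances in nearly equal steps of size $O(1/V)$. Up to $O(1/V)$, the mean of $LW_0$ over the block is therefore
\[
4[a^2]-4\Lambda[a^2/q]\left(\chi_M'+Y^2\chi_M''\right)-2Y^2\left([q]-\Lambda\chi_M'\right).
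\]
For $Y^2\le M$ this is at most $4[a^2]-4\Lambda[a^2/q]<0$. For $Y^2\ge M$ it is at most $C-2M([q]-\Lambda)$ with $C$ independent of $M$, which is negative for large $M$. In a block of one collision, $\chi_M$ is constant and $y^2\ge cM$, so $Lg_0=2W_0(4a^2-2y^2)+8a^2y^2\le-V^2$ at large $V$. Thus $\overline{Lg_0}\le C-cV^2$ on every orbit.

The second term of (\ref{split}) is the effect of the gaps. Let $\Gamma$ be the invariant set where $V\ge V_1$, $Y_*^2\le2M$ and $I\notin\cC$. On the support of $g-g_0$, the variable $y$ is bounded and (\ref{kam}) gives
\[
|(g-g_0)_y|\le C(1+V^2\mathbf 1_\Gamma).
\]
In this region $V$ is comparable to $|u|$ and $\partial_yI$ is comparable to $1/|u|$. By (\ref{kam}), the section of $\Gamma$ at fixed $(s,u)$ has length $O(|u|^{-4})$. For $f=\sqrt\rho$ we also have $yf(y)^2\le\int_0^\infty(f^2+f_y^2)\,y\,dy$. Using (\ref{nodes}) and then these two facts, we find
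\[
\langle V^4\mathbf 1_\Gamma\rangle\le C\langle a^2V^4\mathbf 1_\Gamma\rangle\le C(1+\cF).
\]
By the Cauchy--Schwarz inequality, the second term of (\ref{split}) is at most $C(1+\cF)$. This proves (\ref{lyap}).

It remains to verify (\ref{crit}). Write $\mathsf c=\cos p\theta$, $\mathsf s=\sin p\theta$ and $E=(\epsilon p)^2$, and let $\av$ be the mean over $\theta$. For $p\ge2$ and $\epsilon<\epsilon_c$ we have $\epsilon<1/5$, $E<4/25$ and $|R'/R|<1/2$. We pair the points $\theta$ and $\pi/p-\theta$, which reverses $\mathsf c$ and replaces $1/R$ by $1/(1-\epsilon^2\mathsf c^2)\le25/24$. This gives
\begin{align*}
\frac1{2\pi}\oint ds&\le\av\left(R+\frac{R'^2}{2R}\right)\le1+\frac{25}{96}E,\\
\frac1{2\pi}\oint a^2ds&\ge\av\left(\mathsf c^2R-\frac{\mathsf c^2R'^2}{2R}\right)\ge\frac12\left(1-\frac{25}{192}E\right).
\end{align*}
Let $H(z)=\int_0^z(1+v^2)^{-2}dv$. Since $\kappa\,ds=(1-\psi')\,d\theta$, an integration by parts gives
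\[
\frac1{2\pi}\oint a^2\kappa\,ds=\frac12-\av(\mathsf c^2\sin^2\psi)+2p\av\big(\mathsf c\,\mathsf s\,H(\epsilon p\,\mathsf s/R)\big)\le\frac12-\frac5{64}E-\frac4{25}E .
\]
For the first average we used $R^2+R'^2\le8/5$. For the second we used the same pairing and $H'\ge16/25$ on $|z|\le1/2$.

Since $(1-0.47E)(1+0.27E)<1-0.14E$, the three bounds imply $\oint a^2\kappa\,ds/\oint a^2ds<\kappa_0$, where $\kappa_0=2\pi/\oint ds$ is the mean curvature. Jensen's inequality now yields
\[
\frac{[a^2]}{[a^2/q]}=\frac{\oint a^2\kappa^{2/3}ds}{\oint a^2ds}<\kappa_0^{2/3}\le\frac{\oint\kappa^{4/3}ds}{\oint\kappa^{2/3}ds}=[q].
\]
This is (\ref{crit}), and Result 2 is proved.

\emph{Critical exponents and order parameter.} We now compare (\ref{G}) and (\ref{inel}) with (\ref{hyp}), writing $\asymp$ for equality up to bounded factors. For $\cG(0)^2\le n(1-\gamma)\le1$ we have $V_{rms}\asymp\eta\epsilon\sqrt n$. For large $n(1-\gamma)$ we have $V_{rms}\asymp\eta\epsilon(1-\gamma)^{-1/2}$. The two laws meet at $n_x\asymp(1-\gamma)^{-1}$. At fixed table shape, therefore,
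\begin{equation}
\beta=\tfrac12,\qquad\alpha_1=-\tfrac12,\qquad\alpha_2=1,\qquad z_1=-1,\qquad z_2=0 .
\end{equation}
At $\gamma=1$ the growth never stops, by (\ref{el}). The order parameter $\sigma=1/V_{sat}$ of Ref.~\cite{source} vanishes as $(1-\gamma)^{1/2}$. Its response, measured by the quotient $\sigma/(1-\gamma)$, diverges as $(1-\gamma)^{-1/2}$.

\emph{The role of the caustics.} Reference~\cite{source} assumes that no structure in the phase space affects the transport. For $\epsilon<\epsilon_c$ the caustics do, although they leave the exponents unchanged. Using $J$, choose a small $\alpha_0$ and invariant Lipschitz functions $0\le\varphi_1,\varphi_2\le1$ of $(s,\alpha)$, each equal to one on an open set. Let $\varphi_1$ be supported in $\sin\alpha<\alpha_0$ and $\varphi_2$ in $\sin\alpha>2\alpha_0$.

Start two ensembles in these open sets, with the same distribution of speeds, all larger than $1/\alpha_0$. Equation~(\ref{weak}), applied to $\varphi_i$ times a cutoff in $V$, shows that $\langle\varphi_i\rangle\to1$ for ensemble $i$ as $\tau\to0$. By (\ref{mom}), the initial slope of $\langle V^2\rangle$ is at least $-2\alpha_0^2\langle V^2\rangle$ for the first ensemble and at most $4-8\alpha_0^2\langle V^2\rangle$ for the second. These slopes differ. The initial distribution of speeds thus does not determine the later one, and no closed equation for $P(V,\tau)$ holds for all ensembles in a convex oval.

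\section{Summary and conclusions}
\label{s5}

We derived the transition from bounded to unbounded energy from the deterministic dynamics, without assuming random phases or ergodicity. The limiting density solves Eq.~(\ref{weak}). For ergodic tables this gives the explicit law (\ref{exact}) and the exact height of the plateau. For the oval it gives two-sided bounds and all five critical exponents. Saturation follows from the inflection points when the oval is not convex, and from the inequality (\ref{crit}) between curvature and vibration amplitude when it is.

These results concern the limits $\eta\to0$, $\delta\to0$ and $\tau\to\infty$, taken in this order, and the moments are those of the limit law. They do not describe $n\to\infty$ at fixed parameters, or particles that collide many times per period of the wall, for which faster acceleration is possible \cite{bat}. Nor do they cover the variant of the model with an added random phase. For the dissipative oval the bounds hold for every limit, but we have not proved that the limit is unique or that $\cG(\tau)$ converges as $\tau\to\infty$. The finitely many excluded shapes, in particular $\epsilon=\epsilon_c$, also remain open.

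\end{document}
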